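\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\FB}{\mathit{FB}}
\newcommand{\eps}{\varepsilon}

\title{Contest Design without a Prior:\\ Optimal up to a Constant Number of Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study all-pay contests with private abilities, where each player contributes to the designer's utility an arbitrary non-decreasing function of her output, scaled to lie in $[0,1]$. For every such objective we construct a contest that does not depend on the distribution of abilities. For every number of players $n$ and every continuous distribution, all its equilibria come within an additive $5+\eps$ of the best mechanism designed with full knowledge of the distribution. For concave objectives the contest is symmetric and deterministic, has a one-line description, and loses at most $3+\eps$. The results allow non-linear costs and, for concave objectives, risk-averse players with power utility. A constant loss is unavoidable in general, and dominant-strategy mechanisms that do not depend on the distribution lose $\Omega(\sqrt n)$.
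\end{abstract}

\section{Introduction}
A contest asks players to sink costly effort into outputs and then divides a prize according to what they have produced. Sales bonuses, crowdsourcing platforms, and reward schemes in schools and fitness programs all work this way. We use the standard incomplete information model. Each player has a private ability, which determines her cost per unit of output. She knows the distribution of abilities, and play follows a Bayes--Nash equilibrium.

In the theory of optimal contests, the designer also knows this distribution. She uses it to set the number of prizes, the smallest output that qualifies for one, and so on. We show that she needs neither this knowledge nor any special structure in her objective. One explicit contest per objective is optimal for all distributions at once, up to the contribution of a constant number of players.

\subsection{Designer's Objective}
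If the outputs are $b_1,\dots,b_n$, the designer's utility is $\sum_i h(b_i)$. A linear $h$ gives the total output. Elkind, Ghosh and Goldberg~\cite{EGG} argue that many designers are better described by an S-shaped $h$, and find optimal contests for two tractable stand-ins, the binary and the linear threshold. They close with three questions. What happens for other monotone objectives? What happens with non-linear costs and utilities? Can a contest without tuned reserve and saturation levels compete with the optimum, in the manner of Bulow and Klemperer~\cite{BK}?

We let $h$ be any non-decreasing function, scaled so that one player contributes at most $1$. An additive loss of $5$ then amounts to five fully successful players, however many take part.

\subsection{Other Modeling Choices}
\subsubsection{Contests and Mechanisms}
Our designer knows her objective and the form of the players' utility. She does not know the distribution of abilities, has no samples from it, and receives no messages. Each player just chooses an output. We compare her with a designer who knows the distribution and may run any mechanism, including one with reports, lotteries, several rounds or unequal treatment. The value of the latter is denoted by $\OPT$.

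\subsubsection{Unit-Sum and Unit-Range}
As in~\cite{EGG}, the prizes either add up to at most $1$ (\emph{unit-sum}) or are individually at most $1$ (\emph{unit-range}). Our contests meet the constraint at every profile of outputs. Unit-sum is the default.

\subsection{Our Results}
\subsubsection{Concave Objectives}
Up to an arbitrarily small smoothing, our contest gives player $i$ the expected outcome of the following lottery.
\begin{quote}
Pick a rival $j\ne i$ with probability proportional to $b_jh'(b_j)$. Draw a bar uniformly from $[0,b_j]$. Split the prize equally among the players who reach the bar.
\end{quote}
We call it the \emph{serial contest}. For every distribution, regular or not, every equilibrium has value at least $\OPT-3-\eps$ (Theorem~\ref{thm:concave}). The same holds for unit-range. In the model of Moldovanu and Sela~\cite{MS} with convex power costs, this yields a Bulow--Klemperer theorem: the serial contest does at least as well as the optimal mechanism if it has a number of additional players that does not grow with $n$ (Corollary~\ref{cor:bk}).

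\subsubsection{General Objectives}
For an arbitrary $h$, including S-shaped and threshold objectives, we add a random grading scale for each player. Every equilibrium then has value at least $\OPT-5-\eps$, for every continuous distribution (Theorem~\ref{thm:general}). Any known increasing cost function is allowed. If the players' distributions differ, the same contest obtains a $1-1/e$ fraction of the full information optimum, up to the same additive loss (Corollary~\ref{cor:fb}).

\subsubsection{Risk Aversion and Lower Bounds}
If a prize $x$ is worth $x^{1/\theta}$ to a player and $h$ is concave, a variant of the serial contest loses at most $2\theta+4+\eps$ (Theorem~\ref{thm:risk}).

Theorem~\ref{thm:lower} shows that the constant $5$ cannot be brought below $1$, and that symmetric equilibria of symmetric deterministic contests can lose $\Omega(n)$ when $h$ is not concave. It also shows that a dominant-strategy mechanism that does not know the distribution loses $\Omega(\sqrt n)$, the usual sampling error. Our contests avoid this error because a player commits her effort against the \emph{expected} prize schedule, in which the sampling noise averages out.

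These guarantees are informative when $\OPT$ is worth more than a few players, as in the applications that motivate~\cite{EGG}. They say little when a single winner accounts for most of the value.

\subsection{Related Work}
The design of rank-order contests with private abilities goes back to Glazer and Hassin~\cite{GH} and Moldovanu and Sela~\cite{MS}. General all-pay contests have been optimized, for a known distribution, by Chawla et al.~\cite{CHS} for the maximum output, by Zhang~\cite{Zhang} for convex costs, and by Elkind et al.~\cite{EGG} for threshold objectives. For the binary threshold, the last paper shows that equal sharing above the threshold is the best symmetric contest whatever the distribution. The serial contest runs this rule with a random threshold chosen from the rivals' outputs. Olszewski and Siegel~\cite{OS} characterize the prize structures that are approximately optimal with many players. They allow more general prize valuations than we do, but their prizes depend on the distribution and their guarantee is asymptotic. Golrezaei et al.~\cite{GHS} optimize rank-based prizes for a range of non-convex objectives.

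A contest with a budget is a form of budget-feasible procurement~\cite{Singer,BH}. In large markets, Anari et al.~\cite{AGN} obtain a $1-1/e$ fraction of the full information optimum, and Corollary~\ref{cor:fb} uses their allocation rule. The guarantee closest to ours is that of Rubinstein and Zhao~\cite{RZ}. For additive utility and small sellers, their truthful mechanism uses random sampling to obtain a $1-o(1)$ fraction of the best uniform mechanism, in the tradition of Segal~\cite{Segal}. Our menu benchmark is analogous to theirs, and they too randomize over prices. Their mechanism collects cost reports before any work is done, and Theorem~\ref{thm:lower} rules out a constant additive loss for mechanisms of that kind.

It is known that an uninformed designer can exploit the players' knowledge of the prior through dynamic procedures or reports of beliefs~\cite{CR,ACM,Brooks}. Our players have only their output, and their prize is a continuous, non-decreasing and concave function of it. Hartline and Taggart~\cite{HT} design near-optimal all-pay mechanisms from samples of equilibrium bids. Feng and Hartline~\cite{FH} and Feng et al.~\cite{FHL} show that simple non-truthful mechanisms can have better prior-independent approximation ratios than truthful ones, by constant factors. We obtain an unbounded separation, but in additive loss rather than in ratio. To our knowledge, no earlier prior-independent contest has a constant additive loss for general objectives.

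On the technical side, the benchmark rests on Myerson's payment formula~\cite{Myerson}. Sharing each layer of output among those who reach it is the idea behind the airport game~\cite{LO} and serial cost sharing~\cite{MoSh}. Writing an optimality condition in terms of observed behavior is familiar from optimal taxation~\cite{Saez}. Our contribution is to turn such a condition into a game all of whose equilibria are nearly optimal.

\section{Notation and Preliminaries}\label{sec:prelim}
There are $n$ players with independent abilities $v_i>0$, where $v_i$ has distribution $F_i$. We work with the unit costs $c_i=1/v_i$. If player $i$ produces $b_i\ge0$ and receives the prize $x_i\ge 0$, her utility is $x_i^{1/\theta}-c_ib_i$. Except in Section~\ref{sec:risk}, $\theta=1$.

A \emph{contest} maps the simultaneously chosen outputs to prizes. In Section~\ref{sec:general} it may also send the players private random signals beforehand, and use them in awarding prizes. An \emph{equilibrium} is a Bayes--Nash equilibrium, possibly mixed or asymmetric. Its \emph{value} is $\E\sum_ih(b_i)$.

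\subsection{Objective Functions}
\begin{definition}[Objective]
An objective is a non-decreasing, right-continuous function $h:[0,\infty)\to[0,1]$ with $h(0)=0$ and $h(1)=1$.
\end{definition}
Since abilities are unrestricted, any objective that eventually becomes constant takes this form after a change of units. If abilities are at most $1$, as in~\cite{EGG}, nobody produces more than $1$ in a contest, so values of $h$ beyond $1$ play no role there.

Non-linear costs reduce to this model. If output $b$ costs $g(b)/v_i$, for a known continuous increasing bijection $g$ of $[0,\infty)$, measure output by $g(b)$ and use the objective $h\circ g^{-1}$. This objective is concave if $h$ is concave and $g$ is convex.

Let $\bar h$ be the least concave function above $h$, and let $\bar h'$ be its right derivative. The function $\bar h$ is continuous and is itself an objective. The set $\{h<\bar h\}$ is a union of disjoint open subintervals of $(0,1)$, which we call \emph{gaps}, and $\bar h$ is affine on each gap.

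Fix $\eps\in(0,1]$, and choose $\delta>0$ with
\begin{equation}\label{eq:delta}
n\,\bar h(2\delta)\le\eps/5 .
\end{equation}
This is the only way in which our contests depend on $n$. Note that $\delta\le\bar h(2\delta)$. In place of $\bar h'$ we use the \emph{weight}
\[
\gamma(z)=\frac{\bar h(z+2\delta)-\bar h(z+\delta)}{\delta},\qquad z\ge-\delta .
\]
\begin{lemma}\label{lem:weight}
The weight is continuous, non-negative, non-increasing, and zero on $[1,\infty)$. For $y,z\ge0$:
\begin{enumerate}
\item[(a)] $\gamma(z-\delta)\le\bar h'(z)$, \ $(z+\delta)\gamma(z)\le1$, \ and \ $\delta\gamma(z)\le\bar h(2\delta)$;
\item[(b)] $\bar h(y)\le\bar h(z)+\gamma(z)(y-z)+\bar h(2\delta)$.
\end{enumerate}
\end{lemma}

\subsection{The Benchmark}
A \emph{mechanism} is any game that ends in outputs and prizes obeying the prize constraint, together with an equilibrium in which every type has non-negative expected utility. Let $\OPT$ be the supremum of the values of all mechanisms for the given distributions. We bound it by a relaxation.

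\begin{definition}[Menu]
Let $\Theta\subseteq(0,\infty)$ contain every $c_i$ almost surely. A menu gives each type $c\in\Theta$ an output $\beta(c)\ge0$ and a prize utility $\xi(c)$ such that
\[
\xi(c)-c\beta(c)\ge\max\{0,\ \xi(c')-c\beta(c')\}\qquad\text{for all }c,c'\in\Theta .
\]
It is \emph{feasible} if $\sum_i\E\,\xi(c_i)^\theta\le1$ (unit-sum) or $\xi\le1$ (unit-range). Its \emph{value} is $\sum_i\E\,\bar h(\beta(c_i))$, and $V$ is the supremum of the values of feasible menus.
\end{definition}

We view a menu as buying output layer by layer. For $s\ge0$ and $t>0$, let
\[
q(s)=\sum_i\Prob[\beta(c_i)>s],\qquad \tau(s)=\sup\{c\in\Theta:\beta(c)>s\},\qquad \beta^*(t)=\inf\{s\ge0:q(s)\le t\},
\]
with $\sup\emptyset=0$. In expectation $q(s)$ players supply layer $s$, and $\tau(s)$ is the highest cost of a type that does. The function $\beta^*$ lists the outputs in decreasing order: $\beta^*(t)>s$ if and only if $q(s)>t$. The value of the menu is $\int_0^\infty\bar h(\beta^*(t))\,dt$. Leaving out the $k$ strongest players gives
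\[
V_k=\sup_{\text{feasible menus}}\int_k^\infty\bar h(\beta^*(t))\,dt\ \ge\ V-k .
\]

\begin{lemma}\label{lem:menu}
(a) If abilities are i.i.d., then $\OPT\le V$. (b) In every menu, $\beta$ is non-increasing and $\xi(c)\ge\int_0^{\beta(c)}\tau(s)\,ds$.
\end{lemma}
Put $\xi^*(t)=\int_0^{\beta^*(t)}\tau(s)\,ds=\int_{q(s)>t}\tau(s)\,ds$. By part (b), a feasible menu satisfies
\begin{equation}\label{eq:budget}
\int_0^\infty\xi^*(t)^\theta\,dt\le1\quad\text{(unit-sum)},\qquad\qquad\int_{q(s)>0}\tau(s)\,ds\le1\quad\text{(unit-range)}.
\end{equation}
For $\theta=1$, the first inequality reads $\int_0^\infty q(s)\tau(s)\,ds\le1$.

\section{Concave Objectives}\label{sec:concave}
We begin with an informal derivation, which the proofs do not use. In a large population, let $c(r)$ be the $r$-th lowest cost. Buying a layer from $r$ players costs $rc(r)$. With a multiplier $\lambda$ on the budget, the optimal output $b(r)$ of the $r$-th player satisfies $h'(b(r))=\lambda\,(rc(r))'$. Integrating from the strongest player down gives
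\[
c(r)=\frac1\lambda\cdot\frac1r\int_0^rh'(b(t))\,dt .
\]
The left side is the marginal prize at output $b(r)$. The right side is proportional to the average of $h'$ over the players who produce at least that much, and the designer can observe this average. Exhausting the budget gives $\lambda=\sum_jb_jh'(b_j)$. The distribution has disappeared from the formula.

Two changes are needed to obtain a contest. First, we compute each player's schedule from her rivals' outputs only. Second, the formula has a kink wherever many players tie, and a kink can sustain a wasteful tie. We therefore let each rival count for a further distance $\delta$ after she has been overtaken.

The rule is stated in terms of \emph{grades} $z_j$. In this section, $z_j=b_j$. For $t\ge-\delta$ and $s\ge0$, let
\begin{gather}
H_i(t)=\sum_{j\ne i}\gamma(z_j)\one\{z_j\ge t\},\qquad N_i(t)=\sum_{j\ne i}\one\{z_j\ge t\},\label{eq:HN}\\
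A_i(t)=\begin{cases}H_i(t)/(N_i(t)+1)&\text{(unit-sum)},\\ H_i(t)&\text{(unit-range)},\end{cases}\qquad a_i(s)=\frac1\delta\int_{s-\delta}^sA_i(t)\,dt .\label{eq:A}
\end{gather}

\begin{definition}[Serial Contest]
Player $i$ receives
\[
x_i=\frac1{Z_i}\int_0^{b_i}a_i(s)\,ds,\qquad\text{where }Z_i=\delta+\sum_{j\ne i}(b_j+\delta)\gamma(b_j).
\]
\end{definition}
Setting $\delta=0$ and $\gamma=h'$ gives the lottery of the introduction. For unit-range, everyone who reaches the bar gets $1$ rather than a share.

\begin{example}
Let $h(b)=\sqrt b$ on $[0,1]$, with unit-sum prizes and outputs $(\frac1{16},\frac14,\frac9{16})$. As $\delta\to0$, the weights tend to $(2,1,\frac23)$ and the prizes tend to $(\frac1{18},\frac{17}{72},\frac5{12})$.
\end{example}

\begin{theorem}\label{thm:concave}
Let $h$ be concave. For both unit-sum and unit-range, the serial contest obeys the prize constraint at every profile of outputs. For all distributions $F_1,\dots,F_n$ it has an equilibrium, and every equilibrium has value at least $V_3-\eps$. In particular, with i.i.d.\ abilities every equilibrium has value at least
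\[
\OPT-3-\eps .
\]
\end{theorem}
The proof extracts a dual certificate from the equilibrium. Nobody wants to produce more, so costs are bounded below by expected marginal prizes. The Cauchy--Schwarz inequality bounds these in turn by the weights of the stronger players, at the expense of a shift by three ranks. No concentration inequality is needed. It follows that a feasible menu, without its three strongest players, has essentially no more weighted output than the equilibrium. Concavity converts this into a comparison of values.

Since only the three strongest players are lost, additional competition can make up for them.

\begin{corollary}\label{cor:bk}
Let abilities be i.i.d.\ from a distribution $F$ on $(0,1]$, let output $b$ cost $b^{1/\alpha}/v_i$ with $0<\alpha<1$, and let the designer maximize the total output with unit-sum prizes. There is a number $m$, depending only on $F$ and $\alpha$, with the following property. For every $n$, every equilibrium of the serial contest with $n+m$ players and $\eps=1/(n+m)$ produces at least as much expected total output as any mechanism with $n$ players.
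\end{corollary}

\section{General Objectives}\label{sec:general}
Now let $h$ be arbitrary and the prizes unit-sum. We would like to run the serial contest for $\bar h$. However, an output in a gap $(a,a')$ is worth less than $\bar h$ suggests, and should be replaced by a lottery between $a$ and $a'$. A contest cannot order a player to carry out a lottery. It can obtain the same effect through a random grading scale.

For $U\in(0,1)$, let $\omega_U$ be the measure on $[0,\infty)$ that equals Lebesgue measure outside the gaps and puts the whole mass $a'-a$ of each gap $(a,a')$ at the point $a+U(a'-a)$. Then $\omega_U([0,z])$ equals $z$ outside the gaps, and rounds $z$ to an endpoint inside a gap. For uniform $U$,
\begin{equation}\label{eq:round}
\E\,\omega_U([0,z])=z,\qquad\E\,h\big(\omega_U([0,z])\big)=\bar h(z).
\end{equation}
Let $\phi_U(z)=\omega_U([0,z])+\delta z$. This function is strictly increasing, so its inverse $\zeta_U(b)=\inf\{z\ge0:\phi_U(z)\ge b\}$ is continuous and non-decreasing.

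\begin{definition}[Graded Serial Contest]
The designer draws independent uniform $U_1,\dots,U_n$ and privately tells each player $i$ her scale $\zeta_i=\zeta_{U_i}$. The outputs receive the grades $z_i=\zeta_i(b_i)$. With $H_i$, $N_i$ and $a_i$ as in \eqref{eq:HN} and \eqref{eq:A}, player $i$ receives
\[
x_i=\frac1{Z_i}\int_0^{b_i}a_i(\zeta_i(y))\,dy,
\]
where
\[
Z_i=1+\delta+\sum_{j\ne i}\int_0^{b_j}\hat a_i(\zeta_j(y))\,dy,\qquad\hat a_i(s)=\frac1\delta\int_{s-\delta}^s\frac{H_i(t)+\gamma(t)}{N_i(t)+1}\,dt .
\]
\end{definition}
Each unit of output is paid at the rate attached to its grade, and $Z_i$ is an upper bound on the total bill that player $i$ cannot influence.

\begin{theorem}\label{thm:general}
For every objective $h$, the graded serial contest obeys the unit-sum constraint for all signals and outputs. For all atomless distributions $F_1,\dots,F_n$ it has an equilibrium, and every equilibrium has value at least $V-5-\eps$. In particular, with i.i.d.\ abilities every equilibrium has value at least
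\[
\OPT-5-\eps .
\]
\end{theorem}
The key observation is that the marginal prize falls with the grade. A player therefore climbs until it meets her cost, and the grade at which she stops does not depend on her scale. By \eqref{eq:round}, her expected contribution is at least $\bar h$ of that grade, and the analysis of Section~\ref{sec:concave} applies.

\begin{example}
The linear threshold objective of~\cite{EGG} is $0$ up to $B_L>0$, rises linearly to $1$ at $B_H$, and is constant afterwards. Its only gap is $(0,B_H)$. Each player in effect faces a single task of size $B_H$, paid at the rate of the random grade $U_iB_H$. Equilibrium outputs lie within $\delta$ of $0$ or of $B_H$. The contest does not depend on $B_L$, so the lower threshold affects $\OPT$ by at most an additive constant.
\end{example}

If the $F_i$ differ, a designer who knows them can discriminate, and $\OPT$ may exceed $V$. Let $\FB\ge\OPT$ be the supremum of $\E\sum_ih(b_i)$ subject only to $\E\sum_ic_ib_i\le1$, where the outputs may depend on all the abilities.

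\begin{corollary}\label{cor:fb}
For all atomless $F_1,\dots,F_n$, every equilibrium of the graded serial contest has value at least $(1-1/e)\FB-5-\eps$.
\end{corollary}

\section{Risk-Averse Players}\label{sec:risk}
Let $\theta>1$, let $h$ be concave, and let the prizes be unit-sum. Grades are again outputs. It is now more expensive to motivate a player who already receives a large prize, so the head count $N_i+1$ must be replaced by a weighted count. Let $P_i$ be the continuous, non-decreasing, piecewise linear function on $[-\delta,\infty)$ with $P_i(-\delta)=0$ and
\begin{equation}\label{eq:P}
P_i'(t)M_i(t)=H_i(t),\qquad M_i(t)=P_i(\infty)^{\theta-1}+\sum_{j\ne i}P_i(b_j)^{\theta-1}\one\{b_j\ge t\}.
\end{equation}
These are the first-order conditions of a concave program, and they have a unique solution. For $\theta=1$ they would give $P_i'=A_i$. Define the prize by
\begin{equation}\label{eq:riskprize}
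x_i=\frac1{Z_i}\left(\frac1\delta\int_{b_i-\delta}^{b_i}P_i(t)\,dt\right)^{\theta},\qquad Z_i=1+\sum_{j\ne i}(b_j+\delta)\gamma(b_j).
\end{equation}

\begin{theorem}\label{thm:risk}
The contest \eqref{eq:riskprize} obeys the unit-sum constraint at every profile of outputs. For all $F_1,\dots,F_n$ it has an equilibrium, and every equilibrium has value at least $V-2\theta-4-\eps$. With i.i.d.\ abilities, this is at least $\OPT-2\theta-4-\eps$.
\end{theorem}
The new difficulty is that the schedules $P_i$ solve $n$ different non-linear problems. We compare all of them with one common schedule.

\section{Lower Bounds}\label{sec:lower}
Call a mechanism \emph{dominant-strategy} if the players report their abilities and, whatever the others report, a truthful report maximizes a player's expected utility and makes it non-negative.

\begin{theorem}\label{thm:lower}
Consider unit-sum prizes, $\theta=1$ and i.i.d.\ abilities, and fix $n$.
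\begin{enumerate}
\item[(a)] Let $h(b)=\one\{b\ge1\}$. For each $\eta\in(0,1)$ there is an atomless distribution with $\OPT\ge1-\eta$ for which every equilibrium of every contest has value $0$.
\item[(b)] For the same $h$, there is an atomless distribution with $\OPT\ge0.7n-5$ for which every symmetric equilibrium of every symmetric contest without signals has value at most $n/2$.
\item[(c)] Let $h(b)=\min(b,1)$. There are two distributions such that every dominant-strategy mechanism has value at most $\OPT-\sqrt n/200+3$ on at least one of them.
\end{enumerate}
\end{theorem}
Parts (a) and (b) apply even to a designer who knows the distribution. Part (c) is a two-point testing argument of the kind used for sample complexity~\cite{HMR}.

\section{Conclusion}
A designer who pays for each layer of output according to the average marginal value of the players above it loses only a constant number of players' contributions. This holds for every objective, every continuous distribution and every equilibrium. The best constant in Theorem~\ref{thm:general} lies between $1$ and $5$, and it would be interesting to know whether one player suffices. We have not treated non-concave objectives combined with unit-range prizes or risk aversion, prize utilities other than powers, or correlated abilities. Finally, our players are assumed to be in equilibrium, and we leave open whether simple learning dynamics reach the same guarantee.

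\appendix
\section{Appendix for Section~\ref{sec:prelim}}
\subsection{Existence of Equilibria}\label{app:exist}
We use the following case of a theorem of Balder~\cite{Balder}. A Bayesian game with finitely many players, independent types, compact metric action sets, and bounded payoffs that are measurable in types and continuous in actions has an equilibrium in behavioral strategies.

In each of our contests the prizes are continuous in the outputs. Output beyond $4$ earns nothing, because $\gamma$ vanishes on $[1,\infty)$, so we may restrict outputs to $[0,4]$. Dividing player $i$'s utility by $1+c_i$ makes it bounded. Signals are counted as part of the types. Hence equilibria exist.

\subsection{Omitted Proofs}
\subsubsection{Proof of Lemma~\ref{lem:weight}}
The first sentence and part (a) follow directly from the concavity of $\bar h$, together with $\bar h(0)=0$ and $\bar h\le1$. For (b), let $\tilde h(z)=\frac1\delta\int_{z+\delta}^{z+2\delta}\bar h$. This function is concave with derivative $\gamma$. As $\bar h$ is non-decreasing and subadditive, $\bar h\le\tilde h\le\bar h+\bar h(2\delta)$. Now use $\tilde h(y)\le\tilde h(z)+\gamma(z)(y-z)$. \qed

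\subsubsection{Proof of Lemma~\ref{lem:menu}}
(a) Given a mechanism, let $\beta_i(c)=\E[b_i\mid c_i=c]$ and $\xi_i(c)=\E[x_i^{1/\theta}\mid c_i=c]$. Types are independent and each type can imitate any other, so $(\beta_i,\xi_i)$ is a menu. The average of these $n$ menus is also a menu. By Jensen's inequality it is feasible, and since $\bar h$ is concave and $h\le\bar h$, its value is at least that of the mechanism.

(b) Adding the incentive constraints of two types shows that $\beta$ is non-increasing. Take a chain $c=t_0<t_1<\dots<t_m$ in $\Theta$. Type $t_{k-1}$ can imitate $t_k$, so her utility exceeds that of $t_k$ by at least $(t_k-t_{k-1})\beta(t_k)$. Type $t_m$ has non-negative utility. Therefore
\[
\xi(c)\ge c\beta(c)+\sum_{k=1}^m(t_k-t_{k-1})\beta(t_k)=\int_0^{\beta(c)}\max\{t_k:\beta(t_k)>s\}\,ds .
\]
Enlarge the chain so that the integrand increases to $\tau(s)$ at every rational $s<\beta(c)$. By monotonicity in $s$ it then does so almost everywhere, and monotone convergence gives the claim. \qed

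\section{Appendix for Section~\ref{sec:concave}}
\subsection{Properties of Equilibria}\label{app:tools}
We repeatedly use the following elementary fact. Let $\mu_0,\mu_j>0$ and $\gamma_j\ge0$.
\begin{quote}
(M) The fraction $\sum_j\gamma_j\big/\big(\mu_0+\sum_j\mu_j\big)$ does not increase when we delete the indices with the largest ratios $\gamma_j/\mu_j$.
\end{quote}
Since $\gamma$ is non-increasing, (M) shows that $A_i$ is non-increasing. Hence $a_i$ is non-increasing and $a_i(s)\ge A_i(s)$.

The next three lemmas serve all our contests. Fix an equilibrium in which the grades $z_1,\dots,z_n$ are independent, and suppose that there are non-increasing functions $\bar p_i$ with
\begin{equation}\label{eq:foc}
c_i\ge\bar p_i(z_i)\quad\text{almost surely.}
\end{equation}
In each application, $\bar p_i(s)$ is the expected marginal prize utility of output at grade $s$. It is continuous, and \eqref{eq:foc} holds because otherwise the player would produce slightly more. Fix also a feasible menu, with its functions $q$, $\tau$ and $\beta^*$.

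Let $\nu$ be the sum of the laws of the $z_j$, a measure of total mass $n$. Let $z^*:(0,n)\to[0,\infty)$ be its non-increasing quantile function. Give player $j$ the \emph{rank}
\[
T_j=\nu((z_j,\infty))+W_j\,\nu(\{z_j\}),
\]
where the $W_j$ are new independent uniform variables on $[0,1]$. The ranks are independent, their laws add up to Lebesgue measure on $(0,n)$, and $z_j=z^*(T_j)$ almost surely. Put
\[
\Gamma(r)=\int_0^r\gamma(z^*(t))\,dt,\qquad\Lambda_0=\sum_j\E\big[(z_j+\delta)\gamma(z_j)\big].
\]

\begin{lemma}\label{lem:price}
If $0<r<q(s)$ and $\bar p_i(z^*(r))\ge\ell$ for all $i$, then $\tau(s)\ge\ell$.
\end{lemma}
\begin{proof}
If $T_i\ge r$, then $z_i\le z^*(r)$, so $c_i\ge\ell$ by \eqref{eq:foc}. The expected number of players with $c_i<\ell$ is thus at most $r$. The expected number with $c_i\le\tau(s)$ is at least $q(s)>r$.
\end{proof}

\begin{lemma}\label{lem:sample}
For every $i$ and every $r\in(2,n)$ there is $r'\le r$ such that the random set $J=\{j\ne i:T_j\le r'\}$ and its weight $G=\sum_{j\in J}\gamma(z_j)$ satisfy
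\[
\big(\E\sqrt G\big)^2\ge\Gamma(r-2),\qquad\left(\E\sqrt{\frac G{|J|+1}}\right)^2\ge\frac{\Gamma(r-2)}{r+1}.
\]
\end{lemma}
\begin{proof}
The expectation of $|J|$ is continuous in $r'$ and is at least $r-1$ when $r'=r$. Choose $r'$ with $\E|J|=r-1$. Let $g=\gamma(z^*(r-2))$. If $g=0$, then $\Gamma(r-2)=0$ and there is nothing to prove. Otherwise, put $Y_j=\min\{\gamma(z_j),g\}\one\{j\in J\}$ and $Y=\sum_jY_j\le G$.

The expected counting measure of the ranks in $J$ has density at most $1$ and mass $r-1$. The function $t\mapsto\min\{\gamma(z^*(t)),g\}$ is non-decreasing. Hence
\[
\E Y\ge\int_0^{r-1}\min\{\gamma(z^*(t)),g\}\,dt=\Gamma(r-2)+g .
\]
When $Y_j>0$, we have $Y\le(Y-Y_j)+g$ and $|J|+1=|J\setminus\{j\}|+2$. The pair $(Y-Y_j,|J\setminus\{j\}|)$ is independent of $Y_j$. The function $(y,m)\mapsto(ym)^{-1/2}$ is convex and decreasing on the positive quadrant. By Jensen's inequality,
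\[
\E\sqrt{\frac Y{|J|+1}}\ \ge\ \sum_j\E Y_j\cdot\E\Big[\big((Y-Y_j+g)(|J\setminus\{j\}|+2)\big)^{-1/2}\Big]\ \ge\ \frac{\E Y}{\sqrt{(\E Y+g)(r+1)}} .
\]
Finally, $(\E Y)^2/(\E Y+g)\ge\E Y-g\ge\Gamma(r-2)$. This proves the second inequality. The same calculation without the factor $|J|+1$ proves the first.
\end{proof}

\begin{lemma}\label{lem:dual}
If $\int_{q(s)>k}\Gamma(q(s)-k)\,ds\le\Lambda$, then
\[
\sum_j\E\,\bar h(z_j)\ \ge\ \int_k^\infty\bar h(\beta^*(t))\,dt-(\Lambda-\Lambda_0)-2n\bar h(2\delta).
\]
\end{lemma}
\begin{proof}
By Fubini's theorem, the hypothesis says that $\int_0^n\gamma(z^*(t))\beta^*(t+k)\,dt\le\Lambda$. Apply Lemma~\ref{lem:weight}(b) with $y=\beta^*(t+k)$ and $z=z^*(t)$, and integrate over $t\in(0,n)$. As $\beta^*$ vanishes beyond $n$, we get
\[
\int_k^\infty\bar h(\beta^*(t))\,dt\le\sum_j\E\,\bar h(z_j)+\Lambda-\sum_j\E[z_j\gamma(z_j)]+n\bar h(2\delta).
\]
By Lemma~\ref{lem:weight}(a), $\sum_j\E[z_j\gamma(z_j)]\ge\Lambda_0-n\bar h(2\delta)$.
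\end{proof}

The lemmas combine as follows.

\begin{lemma}\label{lem:main}
Let $\theta=1$. Suppose that $\bar p_i(s)=\E[a_i(s)/Z_i]$, where $Z_i>0$ and $\E Z_i\le\Lambda$ for all $i$. Then $\sum_j\E\,\bar h(z_j)\ge V_3-(\Lambda-\Lambda_0)-2n\bar h(2\delta)$.
\end{lemma}
\begin{proof}
Consider unit-sum first. Let $2<r<n$, and take $J$ and $G$ from Lemma~\ref{lem:sample}. Among the rivals with grade at least $z^*(r)$, the members of $J$ have the highest grades, and hence the lowest weights. By (M), $a_i(z^*(r))\ge A_i(z^*(r))\ge G/(|J|+1)$. The Cauchy--Schwarz inequality gives
\[
\bar p_i(z^*(r))\ \ge\ \E\frac{G}{(|J|+1)Z_i}\ \ge\ \frac1{\E Z_i}\left(\E\sqrt{\frac G{|J|+1}}\right)^2\ \ge\ \frac{\Gamma(r-2)}{(r+1)\Lambda}.
\]
For a layer $s$ with $q(s)>3$, apply Lemma~\ref{lem:price} with $r=q(s)-1$. It yields
\[
\Gamma(q(s)-3)\le\Lambda\,q(s)\tau(s).
\]
For unit-range we have $a_i(z^*(r))\ge G$, and the same steps yield $\Gamma(q(s)-3)\le\Lambda\,\tau(s)$. In both cases, integrating over $s$ and using \eqref{eq:budget} gives the hypothesis of Lemma~\ref{lem:dual} with $k=3$. Take the supremum over feasible menus.
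\end{proof}

\subsection{Omitted Proofs}
\subsubsection{Proof of Theorem~\ref{thm:concave}}
\emph{Prize constraint.} Let $I=[-\delta,b_i]$. Exchanging the order of integration shows that $x_i\le\frac1{Z_i}\int_IA_i$. For unit-range, $\int_IA_i\le\int_{-\delta}^\infty H_i<Z_i$, as required.

For unit-sum, let $H$ and $N$ be the sums in \eqref{eq:HN} taken over all the players, and let $Z=\delta+\int_{-\delta}^\infty H$. Then $Z_i=Z-\gamma(b_i)|I|$, and $A_i=(H-\gamma(b_i))/N$ on $I$. On this interval $H$ is non-increasing and $1/N$ is non-decreasing. Chebyshev's integral inequality therefore gives
\[
|I|\int_I\frac HN\le\int_IH\cdot\int_I\frac1N\le Z\int_I\frac1N .
\]
Consequently,
\[
\int_IA_i=\int_I\frac HN-\gamma(b_i)\int_I\frac1N\le\left(1-\frac{\gamma(b_i)|I|}Z\right)\int_I\frac HN=\frac{Z_i}Z\int_I\frac HN .
\]
So $x_i\le\frac1Z\int_IH/N$. A point $t$ lies in the intervals of exactly $N(t)$ players, and hence $\sum_ix_i\le\frac1Z\int_{-\delta}^\infty H<1$.

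\emph{Value.} The prizes are continuous in the outputs, so an equilibrium exists by Appendix~\ref{app:exist}. Fix any equilibrium. Neither $a_i$ nor $Z_i$ depends on $b_i$, and types are independent. The expected marginal prize of player $i$ at output $s$ is therefore $\bar p_i(s)=\E[a_i(s)/Z_i]$, whatever her type. This function is continuous and non-increasing, and \eqref{eq:foc} holds. Since $\E Z_i\le\Lambda_0+\delta$ and $h=\bar h$, Lemma~\ref{lem:main} shows that the value is at least $V_3-\delta-2n\bar h(2\delta)\ge V_3-\eps$. The last claim follows from Lemma~\ref{lem:menu}(a). \qed

\subsubsection{Proof of Corollary~\ref{cor:bk}}
Measure output in units of cost, so that the designer gains $b^\alpha$ from $b$, and run the serial contest for $h(b)=\min(b,1)^\alpha$. Let $w$ be the supremum of $\E\beta(c)^\alpha$ over menus for one player with $\E\xi(c)\le1$. Since $c\ge1$, we have $\beta\le\xi$, so $0<w\le1$. Menus can be scaled, so one with $\E\xi=t$ has $\E\beta^\alpha\le wt^\alpha$. As in Lemma~\ref{lem:menu}(a), no mechanism with $n$ players produces more than $wn^{1-\alpha}$.

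Let $K=w^{-1/(1-\alpha)}\ge1$. Given a menu, replace $\beta$ by $\min(\beta,K)$ and $\xi$ by $\int_0^{\min(\beta,K)}\tau$. The result is a menu, because $\tau(s)\ge c$ for $s<\beta(c)$ and $\tau(s)\le c$ for $s\ge\beta(c)$. The change lowers $\xi$ by at least $(\beta-K)^+$, and it lowers $\beta^\alpha$ by at most $\alpha K^{\alpha-1}(\beta-K)^+=\alpha w(\beta-K)^+$. So it does not lower $\E\beta^\alpha-\alpha w\E\xi$. Over menus with $\E\xi=t$, the supremum of this quantity is $w(t^\alpha-\alpha t)$, which is uniquely maximized at $t=1$. Hence there is a sequence of menus with $\beta\le K$, $\E\xi\to1$ and $\E\beta^\alpha\to w$.

Take $m\ge4K/(1-\alpha)$ and $n'=n+m>K$, and scale these menus so that $\E\xi=1/n'$. Their outputs are eventually below $1$. With $n'$ players we obtain $V_3\ge w(n')^{1-\alpha}-3(K/n')^\alpha$. By concavity,
\[
w(n')^{1-\alpha}-wn^{1-\alpha}\ge(1-\alpha)\,m\,w\,(n')^{-\alpha}\ge4(K/n')^\alpha .
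\]
Since $(K/n')^\alpha\ge1/n'=\eps$, we get $V_3-\eps\ge wn^{1-\alpha}$, and Theorem~\ref{thm:concave} applies. \qed

\section{Appendix for Section~\ref{sec:general}}
\subsection{Omitted Proofs}
\subsubsection{Proof of Theorem~\ref{thm:general}}
Write $\phi_i=\phi_{U_i}$. The map $\zeta_i$ carries Lebesgue measure to the measure $d\phi_i=\omega_{U_i}+\delta\,ds$.

\emph{Prize constraint.} Let $R_j=\int_0^{b_j}a_j(\zeta_j(y))\,dy$, so that $x_j=R_j/Z_j$. It suffices to show that $\sum_jR_j\le Z_i$ for every $i$.

We have $A_i(t)\le\gamma(t)$, so $a_i(s)\le\gamma(s-\delta)\le\bar h'(s)$. Since $\bar h'$ is constant on each gap, moving mass within a gap does not change its integral. Hence
\[
R_i\le\int\bar h'\,d\phi_i=(1+\delta)\int_0^\infty\bar h'(s)\,ds=1+\delta .
\]
Now let $j\ne i$ and $t\le z_j$. Then $A_j(t)$ is at most the average weight of all the players with grade at least $t$. All these weights are at most $\gamma(t)$. So, whether or not $z_i\ge t$, this average is at most $(H_i(t)+\gamma(t))/(N_i(t)+1)$. It follows that $a_j(s)\le\hat a_i(s)$ for $s\le z_j$. Summing these bounds gives $\sum_jR_j\le Z_i$.

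\emph{Grades are independent of signals.} For fixed signals the prizes are continuous in the outputs, so an equilibrium exists by Appendix~\ref{app:exist}. Fix any equilibrium. The quantities $a_i$ and $Z_i$ depend only on the rivals' signals and outputs. With $\bar p_i(s)=\E[a_i(s)/Z_i]$, the expected utility of player $i$ from output $b$ is
\[
\int_0^b\big(\bar p_i(\zeta_i(y))-c_i\big)\,dy .
\]
The function $\bar p_i$ is continuous and non-increasing, and does not depend on $U_i$ or $c_i$. At an optimal output, either $\bar p_i(z_i)=c_i$, or $z_i=0$ and $\bar p_i(0)\le c_i$. In particular, \eqref{eq:foc} holds. For all but countably many $c_i$, only one grade satisfies this condition. As $F_i$ is atomless, $z_i$ is almost surely a function of $c_i$ alone. So the grades are independent of each other and of all the signals.

A fixed grade is a jump point of $\phi_i$ with probability zero. Thus $b_i=\phi_i(z_i)\ge\omega_{U_i}([0,z_i])$ almost surely, and \eqref{eq:round} gives
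\begin{equation}\label{eq:envelope}
\E\,h(b_i)\ge\E\,\bar h(z_i).
\end{equation}

\emph{Value.} By \eqref{eq:round}, the expectation of the measure $d\phi_j$ is $(1+\delta)\,ds$. The function $\hat a_i$ depends only on grades. Conditioning on the grades, we obtain
\[
\E Z_i=(1+\delta)\left(1+\E\int_0^\infty N_i(s)\hat a_i(s)\,ds\right).
\]
For $t\in[s-\delta,s]$ we have $N_i(s)\le N_i(t)+1$. Hence $N_i(s)\hat a_i(s)\le H_i(s-\delta)+\gamma(s-\delta)$. The integral of the right side over $s\ge0$ is at most $\sum_j(z_j+\delta)\gamma(z_j)+1$. So $\E Z_i\le\Lambda:=(1+\delta)(2+\Lambda_0)$. As $\Lambda_0\le n$,
\[
\Lambda-\Lambda_0\le2+\delta(2+n)\le2+3n\bar h(2\delta).
\]
By Lemma~\ref{lem:main}, \eqref{eq:envelope} and \eqref{eq:delta}, the value is at least $V_3-2-5n\bar h(2\delta)\ge V-5-\eps$. The last claim follows from Lemma~\ref{lem:menu}(a). \qed

\subsubsection{Proof of Corollary~\ref{cor:fb}}
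It suffices to show that $V\ge(1-1/e)\FB$. We apply the rule of~\cite{AGN} to each layer. Let $f(x)=\ln(e-x)$ for $0\le x\le e-1$, and $f(x)=0$ for larger $x$. Then
\[
xf(x)+\int_x^\infty f=ef(x)-(e-1-x)^+ .
\]
For $\rho>0$, put $f_s(c)=f\big(c/(\rho\bar h'(s))\big)$, with $f_s=0$ if $\bar h'(s)=0$. Let $\beta(c)=\int_0^1f_s(c)\,ds$ and $\xi(c)=c\beta(c)+\int_c^\infty\beta$. As $\beta$ is non-increasing, this is a menu, and
\[
\xi(c)=e\rho\int_0^1\bar h'(s)f_s(c)\,ds-\int_0^1\big((e-1)\rho\bar h'(s)-c\big)^+ds .
\]
The first integral is at most $\bar h(\beta(c))$, because $\bar h'$ is non-increasing and $0\le f_s\le1$. The second is at least $(e-1)\rho\bar h(b)-cb$ for every $b\ge0$. The expected total prize varies continuously from $0$ to $\infty$ with $\rho$, so we can choose $\rho$ to make it $1$. For any outputs with $\E\sum_ic_ib_i\le1$, summing over the players gives
\[
1\le e\rho V-(e-1)\rho\,\E\sum_ih(b_i)+1 .
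\]
Rearranging proves the claim. \qed

\section{Appendix for Section~\ref{sec:risk}}
\subsection{Properties of the Schedules}
Consider non-decreasing functions $P$ with $P(-\delta)=0$ that are linear between consecutive rival outputs and constant beyond the last one. The equations \eqref{eq:P} are the first-order conditions for maximizing
\[
\int_{-\delta}^\infty H_i\log P'\ -\ \frac1\theta\Big(P(\infty)^\theta+\sum_{j\ne i}P(b_j)^\theta\Big)
\]
over the finitely many slopes, with $0\log0=0$. Where $H_i=0$ the optimal slope is zero. In the other slopes the function is strictly concave and has an interior maximum. So $P_i$ exists and is unique. By (M), the slope $P_i'=H_i/M_i$ is non-increasing. Integrating \eqref{eq:P} gives
\[
P_i(\infty)^\theta+\sum_{j\ne i}P_i(b_j)^\theta=\int_{-\delta}^\infty H_i .
\]

The schedule is continuous in the outputs. Indeed, take a convergent sequence of profiles. If $\int H_i\to0$, the last identity shows that $P_i\to0$ uniformly. Otherwise it shows that $P_i(\infty)$ stays away from $0$. The slopes are then uniformly bounded and vanish beyond $1$, and every uniform limit point solves \eqref{eq:P} for the limit profile.

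Let $H$ be the sum in \eqref{eq:HN} over all the players. In the same way, define a \emph{common schedule} $Q$, constant beyond the highest output, by
\[
Q(-\delta)=0,\qquad Q'M=H,\qquad M(t)=\sum_jQ(b_j)^{\theta-1}\one\{b_j\ge t\}.
\]
Up to the highest output, $(Q^\theta)'=\theta Q^{\theta-1}H/M\le\theta\gamma$. This is because each player with output at least $t$ adds at most $\gamma(t)$ to $H(t)$ and at least $Q(t)^{\theta-1}$ to $M(t)$. As $\int_{-\delta}^\infty\gamma\le1$, we obtain
\begin{equation}\label{eq:Q}
\sum_jQ(b_j)^\theta=\sum_j(b_j+\delta)\gamma(b_j),\qquad Q(\infty)^\theta\le\theta .
\end{equation}

\begin{lemma}\label{lem:compare}
For every $i$: (a) $P_i\le Q$ on $[b_i,\infty)$; (b) $M_i\le M+Q(\infty)^{\theta-1}$ everywhere.
\end{lemma}
\begin{proof}
Write $P=P_i$. Both claims are trivial if $H_i\equiv0$. Otherwise $P$ and $Q$ are positive on $(-\delta,\infty)$. Let $\Delta=M_i-M$. As $t$ increases past a rival's output $b_j$, the step function $\Delta$ falls by $P(b_j)^{\theta-1}-Q(b_j)^{\theta-1}$. As $t$ increases past $b_i$, it rises by $Q(b_i)^{\theta-1}$. We claim the following.
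\begin{quote}
($*$) If $P(t)>Q(t)$, there is $s<t$ such that $P>Q$ on $[s,t]$ and $\Delta(s)<0$.
\end{quote}
Between $t$ and the last earlier point where $P=Q$, there is some $s$ with $P'(s)>Q'(s)$. There $H_i(s)>0$, and $M_iP'=H_i\le H=MQ'$ forces $M_i(s)<M(s)$. This proves ($*$).

(a) Suppose that $P(t)>Q(t)$ for some $t\ge b_i$. By continuity we may take $t>b_i$. By ($*$), $\Delta(t)<Q(b_i)^{\theta-1}\le Q(t)^{\theta-1}$. On $[t,\infty)$, consider
\[
D_1=M_i-M-Q^{\theta-1},\qquad D_2=\frac{M_i}{P^{\theta-1}}-\frac M{Q^{\theta-1}}-1 .
\]
Then $D_1(t)<0$, and $D_1$ and $D_2$ have the same sign wherever $P=Q$.

On an interval where $P\ge Q$, the function $D_1$ is non-increasing. On an interval where $P\le Q$, the function $D_2$ is non-increasing. Indeed, both fractions in $D_2$ fall by $1$ for each rival passed, and between outputs we have $H_i=H$ and
\[
D_2'=-(\theta-1)H\,(P^{-\theta}-Q^{-\theta})\le0 .
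\]
As $P$ and $Q$ are piecewise linear, $[t,\infty)$ splits into finitely many intervals of these two kinds. So beyond all the outputs, either $P\ge Q$ and $D_1<0$, or $D_2<0$. But there $M=0$ and $M_i=P^{\theta-1}$, so $D_1=P^{\theta-1}-Q^{\theta-1}$ and $D_2=0$. This is a contradiction.

(b) Beyond all the outputs, $\Delta=P(\infty)^{\theta-1}\le Q(\infty)^{\theta-1}$ by (a). As $t$ decreases, $\Delta$ can rise only on reaching an output $b_j$ with $P(b_j)>Q(b_j)$. By (a), such an output is below $b_i$. With $s$ from ($*$), we then have $\Delta(b_j)\le\Delta(s)<0$. So $\Delta$ never exceeds $Q(\infty)^{\theta-1}$.
\end{proof}

\subsection{Omitted Proofs}
\subsubsection{Proof of Theorem~\ref{thm:risk}}
\emph{Prize constraint.} By Lemma~\ref{lem:compare}(a), $x_i\le Q(b_i)^\theta/Z_i$. By \eqref{eq:Q} and Lemma~\ref{lem:weight}(a), $\sum_jQ(b_j)^\theta\le Z_i$ for every $i$. Hence $\sum_ix_i\le1$.

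\emph{Value.} An equilibrium exists by Appendix~\ref{app:exist}. Fix any equilibrium and a feasible menu. The marginal prize utility of player $i$ at output $s$ is
\[
p_i(s)=\frac1{Z_i^{1/\theta}}\cdot\frac1\delta\int_{s-\delta}^sP_i'(t)\,dt\ \ge\ \frac{H_i(s)}{Z_i^{1/\theta}M_i(s)},
\]
where $0/0$ is read as $0$. It depends only on the rivals' outputs. Its expectation $\bar p_i$ is continuous and non-increasing, and satisfies \eqref{eq:foc}. At the equilibrium profile of outputs, put
\begin{gather*}
\mu_j=Q(b_j)^{\theta-1},\qquad\mu_0=Q(\infty)^{\theta-1},\qquad Z=1+\sum_j(b_j+\delta)\gamma(b_j)\ge Z_i,\\
L(r)=Z^{1/\theta}\Big(2\mu_0+\sum_j\mu_j\one\{T_j\le r\}\Big).
\end{gather*}
By Lemma~\ref{lem:compare}(b) and $\mu_i\le\mu_0$, we have $M_i(s)\le2\mu_0+\sum_{j\ne i}\mu_j\one\{b_j\ge s\}$. Let $2<r<n$, and take $J$ and $G$ from Lemma~\ref{lem:sample}. The ratio $\gamma(b_j)/\mu_j$ is non-increasing in $b_j$, so (M) gives
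\[
p_i(z^*(r))\ge\frac G{Z^{1/\theta}\big(2\mu_0+\sum_{j\in J}\mu_j\big)}\ge\frac G{L(r)} .
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:sample}, $\bar p_i(z^*(r))\,\E L(r)\ge\Gamma(r-2)$ for every $i$. For a layer with $q(s)>4$, Lemma~\ref{lem:price} with $r=q(s)-2$ now gives
\[
\Gamma(q(s)-4)\le\tau(s)\,\E L(q(s)-2).
\]
Integrating over these layers, and using that the ranks are atomless, we get
\begin{equation}\label{eq:riskdual}
\int_{q(s)>4}\Gamma(q(s)-4)\,ds\le\E\Big[Z^{1/\theta}\Big(2\mu_0\,\xi^*(2)+\sum_j\mu_j\,\xi^*(T_j+2)\Big)\Big].
\end{equation}

Let $S=2\xi^*(2)^\theta+\sum_j\xi^*(T_j+2)^\theta$. As $\xi^*$ is non-increasing, \eqref{eq:budget} gives $\E S\le\int_0^\infty\xi^*(t)^\theta dt\le1$. For each $j$ we have $Z\le Z_j+1$, where $Z_j$ is independent of $T_j$ and $\E Z_j\le\E Z=\Lambda_0+1$. Hence $\E[ZS]\le\Lambda_0+2$.

Apply Young's inequality $\mu y\le(1-\frac1\theta)\mu^{\theta/(\theta-1)}+\frac1\theta y^\theta$ to each term of \eqref{eq:riskdual}, with $y=Z^{1/\theta}\xi^*$. By \eqref{eq:Q}, the right side of \eqref{eq:riskdual} is at most
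\[
\Big(1-\frac1\theta\Big)(2\theta+\Lambda_0)+\frac1\theta(\Lambda_0+2)\le\Lambda_0+2\theta .
\]
Lemma~\ref{lem:dual} with $k=4$ shows that the value is at least $V_4-2\theta-\eps\ge V-2\theta-4-\eps$. The last claim follows from Lemma~\ref{lem:menu}(a). \qed

\section{Appendix for Section~\ref{sec:lower}}
\subsection{Omitted Proofs}
\subsubsection{Proof of Theorem~\ref{thm:lower}}
(a) Let abilities be uniform on $(1-\eta,1)$. An output of $1$ costs more than the whole prize, so nobody produces it in a contest. A mechanism can give player $1$ the prize in return for a commitment to produce $1$ with probability $1-\eta$.

(b) Let $nc_i$ be uniform on $(0,0.1)$ or on $(2,2.1)$, with probability $1/2$ each. Offer to buy one unit of output at the price $2.1/n$ with probability $0.4$, and at the price $0.1/n$ otherwise. The resulting menu has expected total prize $0.87$ and value $0.7n$. By Theorem~\ref{thm:general}, $\OPT\ge0.7n-5$.

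Now take a symmetric equilibrium of a symmetric contest with value above $n/2$. Some high-cost type produces at least $1$, so her expected prize is at least $2/n$. Low-cost types produce at least as much as she does, and so receive at least her expected prize. Every successful type thus receives at least $2/n$, and the expected total prize exceeds $1$. This is impossible.

(c) Measure money in units of $2/(3n)$, so that the budget is $3/2$ per player. Let $\sigma=1/(20\sqrt n)$. Under $F^\pm$, the cost is $1$, $3$ or $4$ with probabilities $\frac14$, $\frac14\pm\sigma$ and $\frac12\mp\sigma$. Buying a layer at the price $1$, $3$ or $4$ gives, per player, the expected quantity $\frac14$, $\frac12\pm\sigma$ or $1$. The expected payment is the price times the quantity. Five times the quantity minus the payment is therefore
\begin{equation}\label{eq:three}
1,\qquad1\pm2\sigma,\qquad\text{or}\qquad1 .
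\end{equation}
Under $F^-$, mix the prices $1$ and $4$ so as to exhaust the budget. This gives $V^-\ge\frac n5\cdot\frac52$. Under $F^+$, mix the prices $1$ and $3$ in the same way. The latter gets probability $\frac{5/4}{5/4+3\sigma}\ge\frac34$, so $V^+\ge\frac n5(\frac52+2\sigma\cdot\frac34)$.

Fix a dominant-strategy mechanism. For a player $i$ and fixed reports of the others, her expected output and prize form a menu on the three types. Let $y\in[0,1]$ be the measure of the set of layers $s\in[0,1]$ with $\tau(s)=3$ in this menu. Let $y^\pm$ be the expectation of $y$ under $F^\pm$, averaged over $i$. By Lemma~\ref{lem:menu}(b), the concavity of $h$, \eqref{eq:three} and the budget constraint, the value of the mechanism under $F^\pm$ is at most $\frac n5(\frac52\pm2\sigma y^\pm)$.

The Kullback--Leibler divergence of $F^+$ from $F^-$ is at most their $\chi^2$-divergence, which is at most $40\sigma^2$. By Pinsker's inequality, $|y^+-y^-|\le\sqrt{20n\sigma^2}<\frac14$. The two shortfalls from $V^+$ and $V^-$ therefore add up to at least
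\[
\frac{2\sigma n}5\Big(\frac34-y^++y^-\Big)\ge\frac{\sigma n}5=\frac{\sqrt n}{100}.
\]
One of them is at least $\sqrt n/200$. Finally, $\OPT\ge V-3$ by Theorem~\ref{thm:concave}. \qed

\end{document}
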